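\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm,enumerate}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbf{P}^1}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ddb}{i\partial\bar\partial}

\title[Limits of Einstein-Bogomol'nyi metrics]{Short proofs of the volume limits of Einstein-Bogomol'nyi metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
C.-J. Yao determined how Einstein-Bogomol'nyi metrics on $\PP$ degenerate at the two ends of the range of their volume. We give short direct proofs of these theorems. In the dissolving limit, an explicit M\"obius normalization and an average over circles replace Cheeger-Gromov theory, and the convergence is smooth. In the large volume limit with a stable Higgs field, one use of the Sobolev inequality gives convergence to the Euclidean cone metric, for all solutions and not only the maximal ones. The cylindrical limit of the symmetric solutions is read off from a first integral.
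\end{abstract}

\maketitle

\section{Introduction}

Straight, static cosmic strings in the Abelian Higgs model are described, at critical coupling, by a system of equations on the surface transverse to the strings \cite{CG,Linet,Yang}. When this surface is compact it is a sphere, and the system has the following K\"ahler form \cite{AGG}. Let $\bm\phi\neq0$ be a holomorphic section of $L=\mathcal O_{\PP}(N)$, $N\ge1$, with divisor $D=\sum_{j=1}^\ell n_jp_j$. Let $\alpha,\tau>0$ satisfy $\alpha\tau N=1$. An \emph{Einstein-Bogomol'nyi metric} (EB metric) consists of a K\"ahler metric $\omega$ on $\PP$ and a Hermitian metric $h$ on $L$ such that
\begin{equation}\label{eq:EB}
iF_h+\tfrac12(\Phi-\tau)\omega=0,\qquad
S_\omega+\alpha(\Delta_\omega+\tau)(\Phi-\tau)=0,\qquad
\text{where }\Phi=|\bm\phi|_h^2 .
\end{equation}
Here $S_\omega$ is the Gauss curvature, and $(\Delta_\omega\eta)\,\omega=-2\ddb\eta$ defines the nonnegative Laplacian. We identify a conformal metric with its area form, and use the background metrics $\omega_0=i\,dz\wedge d\bar z/(1+|z|^2)^2$ and $h_0=(1+|z|^2)^{-N}$.

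The volume $V$ of an EB metric exceeds $\underline V=4\pi N/\tau$. The field $\bm\phi$ is \emph{stable} if all $n_j<N/2$, and \emph{strictly polystable} if $\ell=2$ and $n_1=n_2$. Y. Yang \cite{Yang,Yang2} constructed solutions in both cases, and Han and Sohn \cite{HS} studied a branch of \emph{maximal solutions} in the stable case. Garcia-Fernandez, Pingali and Yao \cite{FPY} showed that every $V>\underline V$ occurs. The necessity of polystability, and uniqueness in the stable case, are proved in \cite{AGGPY}; we use neither.

Yao \cite{Yao} found the limits at both ends of $(\underline V,+\infty)$. As $V\to\underline V$, the metric becomes round modulo automorphisms and the vortices dissolve \cite[Theorem 3.1]{Yao}. The proof rests on the compactness theory of \cite{FPY}: a gradient estimate for $\Phi$, bounds for the curvature, its derivative and the diameter, a Cheeger-Gromov limit, and a slice argument which makes the resulting diffeomorphisms holomorphic. As $V\to+\infty$ with $\bm\phi$ stable, the rescaled maximal solutions converge to a Euclidean cone metric \cite[Section 4]{Yao}. That proof starts from the asymptotics of the maximal branch in \cite{HS}, and so does not reach other solutions. For strictly polystable $\bm\phi$, the symmetric solutions converge to the asymptotically cylindrical solution of Linet and Yang \cite[Section 5.1]{Yao}.

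We reprove these results as Theorems \ref{thm:dissolving}, \ref{thm:large} and \ref{thm:cylinder}, using no estimate from \cite{FPY} or \cite{Yao}. The main point is Lemma \ref{lem:gauge}. A conformal metric on the sphere has a M\"obius invariant two-point function, and we place a maximizing pair at the poles. One hemisphere then carries at most half of the curvature, and averaging over circles in that hemisphere bounds the conformal factor in terms of the area. For large volume, the corresponding step is Lemma \ref{lem:phase}, which shows that the regions where $\Phi$ is small and where $\Phi$ is near $\tau$ cannot both be large. Beyond linear elliptic theory and the Sobolev inequality, we quote three classical facts: the uniqueness of the round metric, the Kazdan-Warner identity, and the Hilbert-Mumford criterion for binary forms. The last two serve only for the assertion that $h$ itself tends to zero.

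Several ideas are borrowed. The auxiliary metric $e^{2\alpha\Phi}\omega$ comes from \cite{FPY}. The closest result to Lemma \ref{lem:gauge} that we know is due to Li and Tang \cite{LT}, who obtain compactness modulo M\"obius maps for metrics of curvature close to $1$. It could be used here instead, but its proof needs a bubbling analysis, the Brezis-Merle inequality \cite{BM} and the classification of entire solutions of Liouville's equation. Circular means and the threshold $2\pi$ are familiar from $\sup+\inf$ inequalities \cite{Sh}, and an extremal M\"obius gauge with two concentration points appears, for another problem, in \cite{OS}. Lemma \ref{lem:phase} uses the Cauchy-Schwarz trick of Modica and Mortola \cite{Mo}. The barrier in Section \ref{sec:large} is standard for vortices, and the first integral in Section \ref{sec:sym} is in Yang's work \cite{Yang2}.

\section{Volume and curvature}

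Replacing $(\omega,h)$ by $(\tau\omega,h/\tau)$ turns $(\alpha,\tau)$ into $(1/N,1)$. We therefore take $\tau=1$ in all lemmas and proofs, so that $\underline V=4\pi N$. Write $h=h_0e^v$, and put
\[
\widehat\omega=(\tau/e)^{2/N}|\bm\phi|_{h_0}^{-4/N}\omega_0,\qquad
\kappa(y)=(ye^{1-y})^{2/N}.
\]
The function $\kappa$ increases from $0$ to $1$ on $[0,1]$. If $\bm\phi$ is stable, $\widehat\omega$ is a flat metric of finite area $\widehat V$, with cone angle $2\pi\beta_j$ at $p_j$, where $\beta_j=1-2n_j/N$.

\begin{lemma}\label{lem:basic}
Every EB metric has the following properties.
\begin{enumerate}[(a)]
\item $0\le\Phi\le1$, $\ \int(1-\Phi)\,\omega=4\pi N$, $\ \int|d\Phi|_\omega^2\,\omega\le2\pi N$, and $S_\omega\geq0$.
\item The metric $k=N^{-1}e^{2\Phi/N}\omega$ satisfies $\Ric k=\frac2N\,iF_h$. Its Gauss curvature is $K=(1-\Phi)e^{-2\Phi/N}\in[0,1]$.
\item There is a constant $\lambda>0$ with $\lambda\omega=e^{2(v-\Phi)/N}\omega_0=\kappa(\Phi)\,\widehat\omega\le\widehat\omega$.
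\end{enumerate}
\end{lemma}

\begin{proof}
By the Poincar\'e-Lelong formula, the equations \eqref{eq:EB} say that
\begin{equation}\label{eq:PL}
(1-\Phi)\,\omega=2iF_h=4\pi[D]-2\ddb\log\Phi,\qquad
\Ric\omega=\tfrac2N\,(iF_h+\ddb\Phi).
\end{equation}
Integration gives $\int(1-\Phi)\omega=4\pi N$. Away from $D$ we have $\Delta_\omega\log\Phi=1-\Phi$, so $\Phi\le1$ at the maximum of $\Phi$. The same equation gives $\Phi\Delta_\omega\Phi+|d\Phi|^2=\Phi^2(1-\Phi)$ on all of $\PP$. Hence $2\int|d\Phi|^2\omega\le4\pi N$ and $NS_\omega=1-\Phi-\Delta_\omega\Phi\ge0$. This is (a), and (b) restates \eqref{eq:PL}. Finally, $e^{2v/N}\omega_0$ has the same Ricci form as $k$, so it is a constant multiple of $k$. This is (c).
\end{proof}

The number $\lambda$ is called the \emph{temper} in \cite{Yao}. For general $\tau$ it is defined by $\lambda\omega=e^{2\alpha\tau v-2\alpha\Phi}\omega_0$.

\section{Dissolving limit}

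\subsection{A M\"obius normalization}
Let $\omega_S=2\omega_0$ be the metric of the unit sphere. With $z=x+iy$, we write a conformal metric in two ways:
\[
e^{2w}\omega_S=\rho^2\,dx\wedge dy,\qquad e^w=\tfrac12(1+|z|^2)\rho .
\]

\begin{lemma}\label{lem:gauge}
Let $k$ be a smooth conformal metric on $\PP$ with area $A$ and curvature $0\le K\le1$. After pulling $k$ back by a M\"obius map,
\[
\rho\le\rho(0),\qquad w(0)=w(\infty),\qquad w\le A/3 .
\]
\end{lemma}

\begin{proof}
Let $|p-q|$ be the chordal distance on the unit sphere, and set
\[
Q(p,q)=|p-q|^2e^{w(p)+w(q)}=|z(p)-z(q)|^2\rho(p)\rho(q).
\]
A M\"obius map satisfies $(\sigma a-\sigma b)^2=\sigma'(a)\sigma'(b)(a-b)^2$, so $Q_{\sigma^*k}(p,q)=Q_k(\sigma p,\sigma q)$. The continuous function $Q$ attains its maximum at a pair of distinct points. Move this pair to $\{0,\infty\}$, and then dilate so that $w(0)=w(\infty)$. This normalization is preserved by the rotation $z\mapsto1/z$. Since the total curvature is $4\pi$, we may also assume that the unit disc has total curvature at most $2\pi$.

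As $Q(z,\infty)=2e^{w(\infty)}\rho(z)$, maximality gives $\rho\le\rho(0)=:M$. Thus $e^w\le M$ for $|z|\le1$. By the symmetry $z\mapsto1/z$, the same bound holds for $|z|\ge1$. It remains to show $\log M\le A/3$, and we may assume $M>1$.

Let $m(r)$ be the mean of $\log\rho$ on the circle $|z|=r$. From $-(\partial_x^2+\partial_y^2)\log\rho=K\rho^2$ we get
\[
-2\pi r\,m'(r)=\int_{|z|<r}K\rho^2\,dx\,dy\le\min(\pi M^2r^2,\,2\pi),\qquad 0<r\le1 .
\]
The first bound gives $m(1/M)\ge\log M-\frac14$. The second then gives $m(r)\ge-\log r-\frac14$ for $1/M\le r\le1$. By Jensen's inequality,
\[
A\ge2\pi\int_{1/M}^1e^{2m(r)}r\,dr\ge2\pi e^{-1/2}\log M\ge3\log M. \qedhere
\]
\end{proof}

\subsection{Convergence to the round metric}
An element $\sigma\in SL(2,\CC)$ has a natural lift $\widetilde\sigma$ to $L$. Viewing $\bm\phi$ as a binary form, we have $\widetilde\sigma^*\bm\phi=\bm\phi\circ\sigma$, and $(\sigma^*\omega,\widetilde\sigma^*h)$ is an EB metric for this Higgs field.

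\begin{theorem}\label{thm:dissolving}
Let $(\omega_n,h_n)$ be EB metrics with Higgs field $\bm\phi$ and volumes $V_n\to\underline V$. There are $\sigma_n\in SL(2,\CC)$ such that, in $C^\infty(\PP)$,
\[
\sigma_n^*\omega_n\to\frac{\underline V}{2\pi}\,\omega_0,\qquad
iF_{\widetilde\sigma_n^*h_n}\to N\omega_0,\qquad
\sigma_n^*\Phi_n\to0,\qquad
\widetilde\sigma_n^*h_n\to0 .
\]
More precisely, $c_n^{-1}\widetilde\sigma_n^*h_n\to h_0$ for some constants $c_n\to0$.
\end{theorem}

\begin{proof}
The metrics $k_n$ of Lemma \ref{lem:basic}(b) have bounded area. Choose $\sigma_n$ by Lemma \ref{lem:gauge}, mark pull-backs with a prime, and write $k_n'=e^{2w_n}\omega_S$. Then $w_n\le C$ and
\begin{equation}\label{eq:w}
\Delta_{\omega_S}w_n=K_n'e^{2w_n}-1,\qquad K_n'=(1-\Phi_n')e^{-2\Phi_n'/N}.
\end{equation}
The right side of the first equation is bounded, so $w_n$ minus its mean is bounded in $C^{1,\beta}$ for $0<\beta<1$. At a maximum of $w_n$, the equation gives $w_n\ge0$. Hence $w_n$ is bounded in $C^{1,\beta}$.

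By Lemma \ref{lem:basic}(b), the metrics $h_n'$ and $e^{Nw_n}h_0$ have the same curvature. So $h_n'=c_ne^{Nw_n}h_0$ for a constant $c_n>0$. With $\psi_n=c_n^{1/2}\bm\phi\circ\sigma_n\in H^0(L)$ we have
\begin{equation}\label{eq:psi}
\Phi_n'=|\psi_n|_{h_0}^2e^{Nw_n},\qquad \omega_n'=2Ne^{2w_n-2\Phi_n'/N}\omega_0 .
\end{equation}
Therefore
\[
\|\psi_n\|^2:=\int|\psi_n|^2_{h_0}\omega_0\le C\int\Phi_n'\,\omega_n'=C(V_n-\underline V)\to0 .
\]
Since $H^0(L)$ is finite dimensional, $\psi_n\to0$ in $C^\infty$. Schauder estimates for \eqref{eq:w} and \eqref{eq:psi} now bound $w_n$ in every $C^s$, and $\Phi_n'\to0$ in $C^\infty$.

Any subsequential limit $w$ of $w_n$ defines a metric of curvature $1$. It is thus a M\"obius pull-back of $\omega_S$, that is, $\rho=2a/(a^2+|z-z_0|^2)$ with $a>0$. The condition $\rho\le\rho(0)$ forces $z_0=0$, and $w(0)=w(\infty)$ forces $a=1$. So the whole sequence $w_n$ tends to $0$ in $C^\infty$. It follows that $\omega_n'\to2N\omega_0$, that $c_n^{-1}h_n'\to h_0$, and that $iF_{h_n'}\to N\omega_0$.

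It remains to see that $c_n\to0$. Otherwise $\bm\phi\circ\sigma_n\to0$ along a subsequence. By the Hilbert-Mumford criterion \cite[Proposition 4.1]{MFK}, the orbit of a binary form of degree $N$ has $0$ in its closure only if the form has a zero of multiplicity $>N/2$. Each $\psi_n$ then has such a zero, and so does a subsequential limit $\psi$ of $\psi_n/\|\psi_n\|$. Rotate the coordinate so that $\psi=\sum_{j>N/2}a_jz^j$, and let $\xi=(|z|^2-1)/(|z|^2+1)$. The Kazdan-Warner identity \cite{KW} states that $\int\langle dK,d\xi\rangle_{\omega_S}e^{2w}\omega_S=0$ for any smooth metric $e^{2w}\omega_S$ with curvature $K$. Apply it to $k_n'$. By \eqref{eq:w} and \eqref{eq:psi}, $dK_n'/\|\psi_n\|^2\to-(1+\frac2N)\,d|\psi|_{h_0}^2$ uniformly. As $\Delta_{\omega_S}\xi=2\xi$, we obtain $\int\xi|\psi|_{h_0}^2\omega_0=0$. But in the variable $s=(1+\xi)/2$ we have $\omega_0=ds\wedge d\theta$ and $|z^j|^2_{h_0}=s^j(1-s)^{N-j}$, so that
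\[
\int\xi\,|\psi|_{h_0}^2\,\omega_0=\sum_{j>N/2}\frac{2j-N}{N+2}\,|a_j|^2\|z^j\|^2>0 .
\]
This contradiction finishes the proof.
\end{proof}

\section{Large volume limit}\label{sec:large}

In this section $\bm\phi$ is stable, and constants do not depend on the solution.

\subsection{Limit of the state function}
Near $p_j$, the cone metric is comparable to $|z|^{2\beta_j-2}|dz|^2$. The radial map $\zeta=z|z|^{\beta_j-1}$ makes this comparable to $|d\zeta|^2$. So $(\PP,\widehat\omega)$ is bi-Lipschitz to the round sphere, and it inherits the Sobolev inequality
\begin{equation}\label{eq:sob}
\min_{a\in\mathbf R}\int(W-a)^2\,\widehat\omega\le C\Big(\int|dW|_{\widehat\omega}\,\widehat\omega\Big)^2,\qquad W\in C^\infty(\PP).
\end{equation}

\begin{lemma}\label{lem:phase}
There are $V_*$ and $C$ such that $\int(1-\Phi)\,\widehat\omega\le C\lambda$ for every EB metric with $V>V_*$.
\end{lemma}

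\begin{proof}
Write $|E|$ for the $\widehat\omega$-area of a set $E$. By Lemma \ref{lem:basic}(a) and (c),
\[
\int_{\Phi>1/4}(1-\Phi)\,\widehat\omega\le\frac{4\pi N\lambda}{\kappa(1/4)} .
\]
So it suffices to show $|\{\Phi\le\frac14\}|\le C\lambda$. The same inequality shows that $T=\{\frac14<\Phi<\frac12\}$ has $|T|\le C\lambda$. Let $W=\chi(\Phi)$, where $\chi$ is a fixed smooth function equal to $0$ below $\frac14$ and to $1$ above $\frac12$. Use \eqref{eq:sob}, the Cauchy-Schwarz inequality and the conformal invariance of the Dirichlet integral. For some $a$,
\[
\int(W-a)^2\,\widehat\omega\le C\,|T|\int|d\Phi|_\omega^2\,\omega\le C\lambda .
\]
If $a\ge\frac12$, then $|\{\Phi\le\frac14\}|\le4C\lambda$, as required. If $a<\frac12$, then $|\{\Phi\ge\frac12\}|\le4C\lambda$, and
\[
V\le\lambda^{-1}|\{\Phi\ge\tfrac12\}|+2\int(1-\Phi)\,\omega\le4C+8\pi N=:V_* . \qedhere
\]
\end{proof}

\subsection{Convergence of the rescaled metric}

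\begin{theorem}\label{thm:large}
Let $(\omega_n,h_n)$ be EB metrics with stable Higgs field $\bm\phi$ and volumes $V_n\to+\infty$. Then $\lambda_n\to0$, $\lambda_nV_n\to\widehat V$, and the following hold.
\begin{enumerate}[(i)]
\item $iF_{h_n}\to2\pi[D]$ and $\Ric\omega_n\to\frac{4\pi}N[D]$ weakly as measures.
\item On each compact subset of $\PP\setminus\{p_1,\dots,p_\ell\}$, the differences $\tau-\Phi_n$ and $\widehat\omega-\lambda_n\omega_n$ are $O(e^{-c/\sqrt{\lambda_n}})$ in every $C^s$ norm, for some $c>0$.
\item The distance functions of $\lambda_n\omega_n$ converge uniformly to that of $\widehat\omega$. In particular $(\PP,\lambda_n\omega_n)\to(\PP,\widehat\omega)$ in the Gromov-Hausdorff sense.
\end{enumerate}
\end{theorem}

\begin{proof}
We drop the index $n$. Lemma \ref{lem:basic}(c) gives $\lambda\le\widehat V/V\to0$. By Lemma \ref{lem:phase}, $\Phi\to1$ in measure, and so $\lambda V=\int\kappa(\Phi)\widehat\omega\to\widehat V$.

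(i) Put $u=-\log\Phi\ge0$. By \eqref{eq:PL}, $2\ddb u=(1-\Phi)\omega-4\pi[D]$ is a measure of total variation $8\pi N$. The Green function of $\omega_0$ is square integrable, so $u$ minus its mean is bounded in $L^2(\omega_0)$. As $u\to0$ in measure, the mean is bounded too, and hence $u\to0$ in $L^1(\omega_0)$. Now \eqref{eq:PL} gives both limits as currents. The forms are nonnegative and have fixed mass, so they converge as measures.

(ii) Away from $D$ the function $u\geq0$ is subharmonic. By the mean value inequality, $u\to0$ locally uniformly there. Take a coordinate square $|x|,|y|\le2r$ which misses $D$, and write $\widehat\omega=b\,dx\wedge dy$ on it. For large $n$ we have $u\le1$ on the square, and
\begin{equation}\label{eq:u}
u_{xx}+u_{yy}=\lambda^{-1}b\,(1-e^{-u})\,\kappa(e^{-u})\ge\nu^2u,\qquad\nu=c\lambda^{-1/2}.
\end{equation}
The maximum principle gives $u\le(\cosh\nu x+\cosh\nu y)/\cosh2\nu r$. Thus $u\le4e^{-\nu r}$ for $|x|,|y|\le r$. On discs of radius $\sqrt\lambda$, rescaled to unit size, the equation in \eqref{eq:u} has a uniformly smooth nonlinearity which vanishes at $u=0$. Interior estimates therefore give $|\nabla^su|\le C_s\lambda^{-s/2}e^{-\nu r}$ on a smaller square. Since $\Phi=e^{-u}$ and $\lambda\omega=\kappa(e^{-u})\widehat\omega$, this proves (ii).

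(iii) From $\lambda\omega\le\widehat\omega$ we have $\dist_{\lambda\omega}\le\dist_{\widehat\omega}$. Fix $\varepsilon>0$ so small that the closed $\widehat\omega$-balls $B_j$ of radius $\varepsilon$ about the $p_j$ are disjoint. By (ii), $\widehat\omega\le(1+\varepsilon)^2\lambda\omega$ outside these balls for large $n$. Take any path. For $j=1,\dots,\ell$ in turn, replace the part between its first and last visits to $B_j$ by a path in $B_j$ of $\widehat\omega$-length at most $2\varepsilon$. What is left of the original path runs outside the balls. Hence
\[
\dist_{\widehat\omega}\le(1+\varepsilon)\dist_{\lambda\omega}+2\ell\varepsilon .
\]
The cone metric has finite diameter, so (iii) follows.
\end{proof}

\begin{remark}
The theorem contains the case treated in \cite{Yao}, that of the maximal solutions $v_\lambda^M$ as $\lambda\to0$. These exist for all small $\lambda$ and increase pointwise as $\lambda$ decreases \cite{HS}. By Lemma \ref{lem:basic}(c), $\lambda V$ is then bounded below, so $V\to+\infty$. For this branch one can even skip Lemma \ref{lem:phase}. Indeed, for $\lambda\le\lambda_1$, monotonicity gives $\int(1-\Phi_\lambda)\kappa(\Phi_{\lambda_1})\widehat\omega\le4\pi N\lambda$, and so $\Phi_\lambda\to1$ in measure.
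\end{remark}

\section{Rotationally symmetric solutions}\label{sec:sym}

Let $\tau=1$, $N=2N'$ and $\bm\phi=z^{N'}$. Write $z=e^{t+i\theta}$, and let $\omega_C=N\,dt\wedge d\theta$ be the flat cylinder. The lifts of the dilations of $z$ preserve $\bm\phi$. Rotation invariant EB metrics were constructed in \cite{Yang2}, with any prescribed value of $\max\Phi$ in $(0,1)$. Since $(1-\max\Phi)V\le4\pi N$, the condition $V\to+\infty$ implies $\max\Phi\to1$.

\begin{theorem}\label{thm:cylinder}
Let $(\omega_n,h_n)$ be rotation invariant EB metrics with $\max\Phi_n\to1$.
\begin{enumerate}[(i)]
\item After dilations which put the maximum of $\Phi_n$ on $|z|=1$, we have $\omega_n\to\omega_C$ and $\Phi_n\to1$ in $C^\infty_{loc}(\CC^*)$.
\item After other dilations, $(\omega_n,h_n)$ converges in $C^\infty_{loc}(\CC)$ to a complete solution $(\omega,h)$ of \eqref{eq:EB} on $\CC$ with $\int_\CC iF_h=2\pi N'$. As $t\to+\infty$, we have $\omega-\omega_C=O(e^{-2\sqrt Nt})$, while $1-\Phi$ and $iF_h$ are $O(e^{-\sqrt Nt})$, with all derivatives.
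\end{enumerate}
\end{theorem}

\begin{proof}
Put $U=\log\Phi$ and $f(U)=\kappa(e^U)$. Here $\widehat\omega$ is a multiple of $dt\wedge d\theta$, so $\omega=\mu f(U)\,dt\wedge d\theta$ for a constant $\mu>0$. We have $f'=\frac2N(1-e^U)f$, and $U_t\to N$, $f(U)\to0$ as $t\to-\infty$. So \eqref{eq:PL} and its first integral read
\begin{equation}\label{eq:ode}
U_{tt}=-\mu(1-e^U)f(U),\qquad U_t^2=N^2-N\mu f(U).
\end{equation}
At the maximum of $U$ this gives $\mu_n=N/\kappa(\max\Phi_n)\to N$. Part (i) is now continuous dependence on initial data, at the constant solution $U=0$.

For (ii), write $\Phi=|z|^Ne^q$, where $e^q$ represents $h$ over $\CC$, and dilate so that $q(0)=0$. Then $\omega=\mu e^{2(1+q-\Phi)/N}dx\wedge dy$, and
\[
-(q_{xx}+q_{yy})=\mu(1-\Phi)e^{2(1+q-\Phi)/N}\ge0 .
\]
As $q$ is radial, $q\le0$. The right side is therefore bounded, and $q\ge-C|z|^2$. By interior estimates, the $q_n$ are precompact in $C^\infty_{loc}(\CC)$.

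Any limit solves \eqref{eq:EB} on $\CC$, and solves \eqref{eq:ode} with $\mu=N$ and $U\le0$. If $U_t$ vanished somewhere, then $U=0$ there, and $U\equiv0$ by uniqueness, which is false. So $U<0$ and
\[
U_t=N\sqrt{1-f(U)} .
\]
This determines $U$ up to translation, and $q(0)=0$ fixes the translation. Hence the whole sequence converges. The function $U$ increases to $0$ as $t\to+\infty$. Since $f(U)=1-U^2/N+O(U^3)$, we have $U_t=-\sqrt N\,U+O(U^2)$, with a right side which is smooth up to $U=0$. So $U$ and its derivatives are $O(e^{-\sqrt Nt})$. The remaining claims follow from $\omega=f(U)\omega_C$ and $iF_h=-\frac12U_{tt}\,dt\wedge d\theta$.
\end{proof}

\section{Further discussion}

In the proof of Theorem \ref{thm:dissolving}, the Higgs field needs to be fixed only in order to show $c_n\to0$. The limits of the metric, of the curvature and of $\Phi$ thus hold for varying nonzero Higgs fields as well. The constant in \eqref{eq:sob}, on the other hand, depends on $D$, and we claim nothing about large volume limits in which zeros collide. We have also left aside the other topics of \cite{Yao}: the counting of solutions, the injectivity radius, and the conjectured bubbles at the cone points.

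\begin{thebibliography}{99}

\bibitem{AGG} L. \'Alvarez-C\'onsul, M. Garcia-Fernandez, O. Garc\'ia-Prada, \emph{Gravitating vortices, cosmic strings, and the K\"ahler-Yang-Mills equations}, Comm. Math. Phys. \textbf{351} (2017), 361--385.

\bibitem{AGGPY} L. \'Alvarez-C\'onsul, M. Garcia-Fernandez, O. Garc\'ia-Prada, V. P. Pingali, C.-J. Yao, \emph{Gravitating vortices and symplectic reduction by stages}, arXiv:2406.03639.

\bibitem{BM} H. Brezis, F. Merle, \emph{Uniform estimates and blow-up behavior for solutions of $-\Delta u=V(x)e^u$ in two dimensions}, Comm. Partial Differential Equations \textbf{16} (1991), 1223--1253.

\bibitem{CG} A. Comtet, G. W. Gibbons, \emph{Bogomol'nyi bounds for cosmic strings}, Nucl. Phys. B \textbf{299} (1988), 719--733.

\bibitem{FPY} M. Garcia-Fernandez, V. P. Pingali, C.-J. Yao, \emph{Gravitating vortices with positive curvature}, Adv. Math. \textbf{388} (2021), 107851.

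\bibitem{HS} J. Han, J. Sohn, \emph{On the self-dual Einstein-Maxwell-Higgs equation on compact surfaces}, Discrete Contin. Dyn. Syst. \textbf{39} (2019), 819--839.

\bibitem{KW} J. L. Kazdan, F. W. Warner, \emph{Curvature functions for compact 2-manifolds}, Ann. of Math. \textbf{99} (1974), 14--47.

\bibitem{LT} Y. Li, H. Tang, \emph{Metrics on $S^2$ with bounded $\|K_g\|_{L^1\log L^1}$ and small $\|K_g-1\|_{L^1}$}, arXiv:1712.08943.

\bibitem{Linet} B. Linet, \emph{On the supermassive $U(1)$ gauge cosmic strings}, Class. Quantum Grav. \textbf{7} (1990), L75--L79.

\bibitem{Mo} L. Modica, \emph{The gradient theory of phase transitions and the minimal interface criterion}, Arch. Rational Mech. Anal. \textbf{98} (1987), 123--142.

\bibitem{MFK} D. Mumford, J. Fogarty, F. Kirwan, \emph{Geometric Invariant Theory}, 3rd ed., Springer, 1994.

\bibitem{OS} R. Ogilvie, M. U. Schmidt, \emph{Quaternionic analysis of conformal maps and the Willmore functional}, arXiv:2506.17723.

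\bibitem{Sh} I. Shafrir, \emph{A $\sup+\inf$ inequality for the equation $-\Delta u=Ve^u$}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{315} (1992), 159--164.

\bibitem{Yang} Y. Yang, \emph{Prescribing topological defects for the coupled Einstein and Abelian Higgs equations}, Comm. Math. Phys. \textbf{170} (1995), 541--582.

\bibitem{Yang2} Y. Yang, \emph{Static cosmic strings on $S^2$ and criticality}, Proc. Roy. Soc. London A \textbf{453} (1997), 581--591.

\bibitem{Yao} C.-J. Yao, \emph{The dissolving limit and large volume limit of Einstein-Bogomol'nyi metrics}, arXiv:2308.09365.

\end{thebibliography}
\end{document}
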